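\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}/p}
\newcommand{\Zpr}{\mathbb{Z}/p^r}
\newcommand{\Zps}{\mathbb{Z}/p^s}
\newcommand{\Zpt}{\mathbb{Z}/p^t}

\title{$\mathbb{Z}/p^r$-hyperbolicity via two spherical classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55Q05; Secondary 55Q15, 55P40}
\keywords{Local hyperbolicity, Moore spaces, Samelson products}

\begin{document}

\begin{abstract}
We give short proofs of Boyde's theorem that the Moore space $P^n(p^r)$ is $\mathbb{Z}/p^s$-hyperbolic for $s \leq r$, and of his homological criterion for hyperbolicity. Both follow from one explicit family of ordinary Samelson products, built from two maps of spheres into the loops on a Moore space. The argument needs neither product decompositions of loop spaces nor differential Lie algebras, and it extends the criterion to the prime $2$.
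\end{abstract}

\maketitle

\section{Introduction}

The rational homotopy groups of a simply connected finite complex either have finite total dimension or grow exponentially \cite[Chapter 33]{FHT}. Huang and Wu \cite{HW} asked when the torsion in homotopy groups grows exponentially too. For an abelian group $A$ and a prime $p$, write $\dim_{\Zpt}(A)$ for the supremum of those $d$ for which $(\Zpt)^d$ is a direct summand of $A$. We use the terminology of \cite{Boy2}.

\begin{definition}
A space $Y$ is \emph{$p$-hyperbolic concentrated in exponents $s, \dots, r$} if
$$\liminf_m \frac{1}{m} \ln \Big( \sum_{t=s}^r \dim_{\Zpt} \bigoplus_{i \leq m} \pi_i(Y) \Big) > 0.$$
When this holds with $r=s$, the space is called \emph{$\Zps$-hyperbolic}.
\end{definition}

\begin{definition}
The \emph{Moore space} $P^n(\ell)$ is obtained by attaching an $n$-cell to $S^{n-1}$ along a map of degree $\ell$.
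\end{definition}

For $n \geq 3$, the space $P^n(p^r)$ was shown to be $\Zps$-hyperbolic for $s=r$ and $s=r+1$ by Huang and Wu \cite{HW}, and for $s=1$ by Zhu and Pan \cite{ZP}. Boyde \cite{Boy2} supplied the intermediate exponents, and gave a criterion for hyperbolicity in terms of homology. Our aim is to give simpler proofs of his results. The first is the following.

\begin{theorem} \label{Moore}
For every prime $p$, all $1 \leq s \leq r$ and all $n \geq 3$, the space $P^n(p^r)$ is $\Zps$-hyperbolic.
\end{theorem}

This is \cite[Theorem 1.3]{Boy2}, together with the case $p^r=2$ from \cite{HW}. The criterion comes in a general form and a form for suspensions.

\begin{theorem} \label{Loop}
Let $p$ be any prime, let $1 \leq s \leq r$, and let $\mu : P^{n+1}(p^r) \to Y$ be a map to a simply connected $CW$-complex. If $\Omega \mu$ is injective on $H_*(-;\Zps)$, then $Y$ is $p$-hyperbolic concentrated in exponents $s, \dots, r$.
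\end{theorem}

\begin{theorem} \label{Susp}
Let $p$ be any prime, let $1 \leq s \leq r$, and let $X$ be a connected $CW$-complex. If some map $\mu : P^{n+1}(p^r) \to \Sigma X$ is injective on $\widetilde{H}_*(-;\Zps)$, then $\Sigma X$ is $p$-hyperbolic concentrated in exponents $s, \dots, r$.
\end{theorem}

For odd $p$ these are \cite[Theorems 1.5 and 1.6]{Boy2}. We know of no earlier proof for $p=2$. No finiteness condition is placed on $X$ or $Y$.

In \cite{Boy2} there are two separate arguments. Theorem \ref{Moore} is deduced from the product decompositions of $\Omega P^n(p^r)$ due to Cohen, Moore and Neisendorfer and to Cohen, followed by the Hilton--Milnor Theorem and the Witt formula. Theorem \ref{Loop} is deduced from the theory of Samelson products with coefficients and the calculation of the homology of a free differential Lie algebra \cite{CMN}. Boyde and Huang \cite{BH} later refined the second argument to obtain explicit growth rates. Their rates are better than those which come out of our proof, and we do not attempt to recover them.

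None of the tools just listed is used here. The homology of $\Omega P^{n+1}(p^r)$ is a tensor algebra on classes $u$ and $v$, where $u$ is carried by the bottom cell. Our starting point is that the commutator $[[[v,u],u],u]$ is also spherical, for all $p$, $r$ and $n \geq 2$, by the Hurewicz Theorem. From then on we need only Samelson products of maps out of spheres. A product involving the bottom cell is killed by $p^r$, by bilinearity, and comparing leading words shows that exponentially many such products are independent in homology. This gives Theorem \ref{Loop}. Composing the same products with one element of a stable stem gives Theorem \ref{Moore}. Finally, an induction of a few lines reduces Theorem \ref{Susp} to Theorem \ref{Loop}, replacing the analysis of the James construction in \cite[Section 10]{Boy2}.

Several ideas are borrowed. Studying Moore spaces through commutators in $u$ and $v$ goes back to \cite{CMN}. From Boyde we take the plan of bounding orders from above in homotopy and from below in homology, the reduction of Theorem \ref{Susp} to Theorem \ref{Loop}, and the use of cyclic summands in the stable stems \cite{Boy1, Boy2}. The classical calculations providing those summands are the only deep results we quote, and they are needed only for Theorem \ref{Moore} with $s<r$. Leading word arguments are standard for free Lie algebras \cite[Chapter 5]{Reu}.

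Section \ref{Apps} records an application at the prime $2$, and Section \ref{Pre} sets up the tools. The family of Samelson products is constructed in Section \ref{Classes}. Theorem \ref{Moore} is proved in Section \ref{Proof1}, and Theorems \ref{Loop} and \ref{Susp} in Sections \ref{SuspCase} and \ref{Proof2}.

\section{Applications} \label{Apps}

Theorem \ref{Susp} allows us to drop the assumption that $p$ is odd from \cite[Corollary 2.4]{Boy2}.

\begin{corollary}
Let $X$ be a connected $CW$-complex and let $p$ be any prime. If the first nonzero group $\widetilde{H}_n(\Sigma X;\Z)$ has a $\Zpr$-summand, then $\Sigma X$ is $\Zpr$-hyperbolic.
\end{corollary}

\begin{proof}
By the Hurewicz Theorem, a generator of the summand comes from an element of order $p^r$ in $\pi_n(\Sigma X)$. This extends to a map $P^{n+1}(p^r) \to \Sigma X$ which is split injective on integral homology. By naturality of the universal coefficient sequence, it is injective on homology with $\Zpr$-coefficients, so Theorem \ref{Susp} applies.
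\end{proof}

\begin{example}
The spaces $\Sigma \mathbb{R}P^m$, for $2 \leq m \leq \infty$, are $\Z/2$-hyperbolic. The spaces $\Sigma K(\Z/2^r,m)$, for $m \geq 1$, are $\Z/2^r$-hyperbolic.
\end{example}

\section{Common preamble} \label{Pre}

Fix a prime $p$ and integers $1 \leq s \leq r$ and $n \geq 2$. The restriction on $n$ loses nothing: the hypotheses of Theorems \ref{Loop} and \ref{Susp} fail for $n=1$, on $H_0$ and $H_1$ respectively. Put
$$R = \Zps, \qquad P = P^n(p^r), \qquad G = \Omega \Sigma P = \Omega P^{n+1}(p^r).$$
Homology and cohomology have coefficients in $R$ unless others are shown, and $h : \pi_*(-) \to H_*(-)$ is the Hurewicz map reduced mod $p^s$. We write $E : X \to \Omega \Sigma X$ for the adjoint of the identity. Recall that the ring $\Zpt$ is injective as a module over itself.

\subsection{Counting summands}

All of our summands will be produced by the following variant of \cite[Lemma 7.8]{Boy2}.

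\begin{lemma} \label{count}
Let $f : A \to B$ be a homomorphism of abelian groups, with $p^s B = 0$. Suppose that $a_1, \dots, a_N \in A$ are killed by $p^r$, and that the $f(a_i)$ are linearly independent over $\Zps$. Then $\sum_{t=s}^r \dim_{\Zpt}(A) \geq N$.
\end{lemma}

\begin{proof}
Let $F_t = \{ a \in A : p^t a = 0 \} + pA$. The $a_i$ lie in $F_r$, and $p^{s-1} f$ vanishes on $F_{s-1}$. The elements $p^{s-1}f(a_i)$ are independent over $\Zp$, so the $\Zp$-vector space $F_r/F_{s-1}$ has dimension at least $N$. It is therefore enough to show that if $F_t/F_{t-1}$ has dimension at least $d$, then $(\Zpt)^d$ is a summand of $A$.

Choose $x_1, \dots, x_d$ killed by $p^t$ and independent modulo $F_{t-1}$. They define a map $(\Zpt)^d \to A$, and we claim that its composite with $A \to A/p^tA$ is injective. If not, the kernel has an element of order $p$, so $p^{t-1}x = p^t y$ for some $y \in A$ and some $x = \sum c_i x_i$ whose coefficients are not all divisible by $p$. But then $x = (x-py)+py \in F_{t-1}$, a contradiction. Since $\Zpt$ is self-injective, the composite has a left inverse, and hence so does $(\Zpt)^d \to A$.
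\end{proof}

\subsection{Loops on a suspension}

We recall the Wang isomorphism, on which the Bott--Samelson Theorem \cite{BS} rests. Let $X$ be a connected $CW$-complex and let $Y = \Sigma X$. Let $\mathcal{P}Y$ be the contractible space of paths ending at the basepoint, fibred over $Y$ by the initial point. The \emph{homology suspension} is the natural map
$$\sigma : \widetilde{H}_*(\Omega Y) \xrightarrow{\partial^{-1}} H_{*+1}(\mathcal{P}Y, \Omega Y) \longrightarrow H_{*+1}(Y,*).$$

\begin{lemma} \label{wang}
There is an isomorphism of right $H_*(\Omega Y)$-modules
$$\Theta : \widetilde{H}_*(\Omega Y) \longrightarrow H_{*+1}((Y,*) \times \Omega Y)$$
whose composite with the projection to $H_{*+1}(Y,*)$ is $\sigma$. For $x \in \widetilde{H}_*(X)$ it sends $E_*x$ to $\Sigma x \times 1$.
\end{lemma}

\begin{proof}
Let $q : (CX,X) \to (Y,*)$ collapse the base of the cone. For $c \in CX$, let $\ell(c) \in \mathcal{P}Y$ be the image under $q$ of the segment from $c$ to the cone point, so that $\ell|_X = E$. Consider
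$$(\mathcal{P}Y, \Omega Y) \xleftarrow{\ \Lambda\ } (CX,X) \times \Omega Y \xrightarrow{q \times 1} (Y,*) \times \Omega Y, \qquad \Lambda(c,\omega) = \ell(c) \cdot \omega.$$
Both maps cover $q$ and are homotopy equivalences on fibres, so both are homology isomorphisms by excision (see \cite[Section VII.1]{Wh}). Both commute up to homotopy with the right action of $\Omega Y$. Take $\Theta = (q \times 1)_* \Lambda_*^{-1} \partial^{-1}$.
\end{proof}

Since $s \leq r$, the cellular differential of $P$ vanishes over $R$. Let $u \in H_{n-1}(P)$ and $v \in H_n(P)$ be the classes of the two cells, and use the same letters for their images in $H_*(G)$. For $X=P$ the target of $\Theta$ is $\widetilde{H}_*(\Sigma P) \otimes H_*(G)$, so $\widetilde{H}_*(G)$ is the free right $H_*(G)$-module on $u$ and $v$. By induction on degree, \emph{the words in $u$ and $v$ form an $R$-basis of $H_*(G)$.}

\subsection{Samelson products}

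The commutator of loops induces a map $c : G \wedge G \to G$. The \emph{Samelson product} of $f : A \to G$ and $g : B \to G$ is $\langle f,g \rangle = c \circ (f \wedge g)$. It is bilinear on homotopy groups \cite[Section X.5]{Wh}. For $x,y \in \widetilde{H}_*(G)$ we likewise write $\langle x,y \rangle = c_*(x \wedge y)$.

Being free over $R$, the homology $H_*(G)$ is a Hopf algebra. Write $\Delta x = \sum x' \otimes x''$ for the coproduct and $\chi$ for the antipode. If $y$ is primitive, then expanding the commutator, and using $\sum x' \chi(x'')=0$, gives
\begin{equation} \label{hopf}
\langle x,y \rangle = \sum (-1)^{|x''||y|} \, x' \, y \, \chi(x'').
\end{equation}
If $x$ is also primitive, this is the graded commutator $[x,y] = xy - (-1)^{|x||y|}yx$. Classes coming from the reduced homology of a suspension are primitive. In particular we have Samelson's formula $h\langle \alpha, \beta \rangle = [h(\alpha), h(\beta)]$ for $\alpha, \beta \in \pi_*(G)$.

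\section{Classes in the homotopy groups of $\Omega P^{n+1}(p^r)$} \label{Classes}

This section constructs the family on which all three theorems depend (Proposition \ref{family}).

Order the words of each fixed degree lexicographically, with $v > u$. Say that a homogeneous element of $H_*(G)$ has \emph{leading word} $W$ if it equals $W$ plus a linear combination of smaller words. No word is a proper initial segment of another of the same degree, so the leading word of a product is the product of the leading words.

Define $z_0 = v$ and $z_{i+1} = \langle z_i, u \rangle$.

\begin{lemma} \label{lead}
The leading word of $z_i$ is $vu^i$.
\end{lemma}

\begin{proof}
For degree reasons $\Delta v = v \otimes 1 + 1 \otimes v + \gamma \, u \otimes u$ for some $\gamma \in R$, which is zero unless $n=2$. Thus $\chi(v) = -v + \gamma u^2$, and by \eqref{hopf}, $z_1$ differs from $[v,u]$ by a multiple of $u^3$. Its leading word is therefore $vu$. For $i \geq 1$ the class $z_i$ comes from the suspension $P \wedge S^{i(n-1)}$, so it is primitive and $z_{i+1} = z_i u \pm u z_i$. The lemma follows by induction.
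\end{proof}

Let $\iota \in \pi_{n-1}(G)$ be the restriction of $E$ to the bottom cell, so that $h(\iota) = u$ and $p^r \iota = 0$. This is the first of our two spherical classes. Here is the second.

\begin{lemma} \label{spherical}
There is a class $\zeta_3 \in \pi_{4n-3}(G)$ with $h(\zeta_3) = z_3$.
\end{lemma}

\begin{proof}
Consider the Samelson product
$$\kappa = \langle \langle \langle E, \iota \rangle, \iota \rangle, E \rangle : K = P \wedge S^{n-1} \wedge S^{n-1} \wedge P \longrightarrow G.$$
The complex $K$ has a single bottom cell, of dimension $4n-4 \geq 4$. It has two cells of dimension $4n-3$, each with boundary $\pm p^r$ times the bottom cell. Hence, for a suitable sign,
$$x = v \wedge u \wedge u \wedge u \ \pm \ u \wedge u \wedge u \wedge v$$
is the reduction of an integral class. As $K$ is $(4n-5)$-connected, the Hurewicz Theorem says that $\pi_{4n-3}(K) \to H_{4n-3}(K;\Z)$ is onto. So $x$ is in the image of $h$, and therefore so is
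$$\kappa_*(x) = z_3 \pm \langle [[u,u],u], v \rangle.$$
Finally $[[u,u],u]=0$, because $[u,u]$ is a multiple of $u^2$, which commutes with $u$.
\end{proof}

\begin{proposition} \label{family}
For $k \geq 1$ let $m_k = 4n-3+k(11n-9)$. There are classes $w_1, \dots, w_{2^k} \in \pi_{m_k}(G)$, each killed by $p^r$, whose Hurewicz images form part of an $R$-basis of $H_{m_k}(G)$.
\end{proposition}

\begin{proof}
Put $\zeta_4 = \langle \zeta_3, \iota \rangle$ and $\zeta_5 = \langle \zeta_4, \iota \rangle$. These have degrees $5n-4$ and $6n-5$, and Hurewicz images $z_4$ and $z_5$. For a sequence $I = (i_1, \dots, i_l)$ of fours and fives, let
$$w_I = \langle \cdots \langle \langle \zeta_3, \zeta_{i_1} \rangle, \zeta_{i_2} \rangle, \dots, \zeta_{i_l} \rangle.$$
Since $p^r \iota = 0$, bilinearity gives $p^r w_I = 0$ whenever $l \geq 1$.

We claim that $h(w_I)$ has leading word
$$W_I = vu^3 \, vu^{i_1} \cdots vu^{i_l}.$$
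For $l=0$ this is Lemma \ref{lead}. Appending $i \in \{4,5\}$ to $I$ replaces $h(w_I)$ by $h(w_I) z_i \pm z_i h(w_I)$. The first term has leading word $W_I vu^i$, which begins with $vuuuv$. The leading word of the second term begins with $vuuuu$, and so is smaller. This proves the claim.

There are $\binom{2k}{k} \geq 2^k$ sequences consisting of $k$ fours and $k$ fives. For these, the words $W_I$ are distinct and have degree $m_k$. Replacing each $W_I$ by $h(w_I)$ is a unitriangular change of basis in $H_{m_k}(G)$, so any $2^k$ of these $w_I$ will do.
\end{proof}

\section{Proof of Theorem \ref{Moore}} \label{Proof1}

To obtain summands of order $p^s < p^r$, we will compose the classes $w_i$ with an element of a stable stem $\pi_j^S$, and detect the composites stably. Let $M(q) = S^0 \cup_q e^1$ be the Moore spectrum. If $q \neq 2$ is a prime power, then the identity of $M(q)$ has order $q$ \cite[Proposition 6.1.7]{Nei}. Write $\epsilon : S^0 \to M(p^s)$ for the inclusion of the bottom cell, and also for its suspensions.

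\begin{lemma} \label{stem}
There exist $j \geq 1$ and $\alpha \in \pi_j^S$ such that $\alpha$ and $\epsilon \alpha$ both have order $p^s$, and $p^s \pi_j(M(p^s)) = 0$.
\end{lemma}

\begin{proof}
By work of Adams and Quillen \cite{Ad, Qu}, the image of $J$ in $\pi^S_{4k-1}$ is a cyclic direct summand, whose order is the denominator of $B_{2k}/4k$, where $B_{2k}$ is the Bernoulli number (see \cite[Theorem 1.1.13]{Rav}). This gives a $\Zps$-summand in $\pi_j^S$ for $j = 2(p-1)p^{s-1}-1$ when $p$ is odd, and for $j = 2^{s-1}-1$ when $p=2$ and $s \geq 3$. For $p^s=2$ use $\pi_1^S = \Z/2$, and for $p^s=4$ use $\pi_{34}^S \cong \Z/4 \oplus (\Z/2)^3$ (see \cite[Table 1]{IWX}).

Let $\alpha$ generate the summand. The exact sequence
$$0 \longrightarrow \pi_j^S/p^s \xrightarrow{\ \epsilon\ } \pi_j(M(p^s)) \longrightarrow \pi_{j-1}^S \xrightarrow{\ p^s\ } \pi_{j-1}^S$$
shows that $\epsilon \alpha$ has order $p^s$. It also shows that $\pi_1(M(2)) = \Z/2$, which is the last assertion when $p^s=2$. In all other cases $p^s$ kills the identity of $M(p^s)$.
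\end{proof}

\begin{lemma} \label{detect}
Suppose that $p^r \neq 2$ and $m \geq 1$. For each homomorphism $\lambda : H_m(G) \to R$ there is a stable map $\phi : \Sigma^\infty G \to \Sigma^m M(p^s)$ such that $\phi \circ \Sigma^\infty w = \lambda(h(w)) \, \epsilon$ for all $w \in \pi_m(G)$.
\end{lemma}

\begin{proof}
Write $M = M(p^r)$. The spectrum $M \wedge M$ is the cofibre of the null map $p^r : M \to M$, so is equivalent to $M \vee \Sigma M$. The James splitting $\Sigma G \simeq \bigvee_{i \geq 1} \Sigma P^{\wedge i}$ \cite[Sections 4.I and 4.J]{Hat} then shows that $\Sigma^\infty G$ is a wedge of suspensions of $M$. The group $H_m(G;\Z)$ is generated by the bottom cells of the copies of $\Sigma^m M$.

On a copy whose bottom cell has class $e \in H_m(G)$, let $\phi$ be an extension of $\lambda(e) \epsilon$. Such an extension exists because $p^r \epsilon = 0$. On the other wedge summands let $\phi$ be zero. Then $\phi_* : H_m(G;\Z) \to H_m(\Sigma^m M(p^s);\Z) = R$ is reduction mod $p^s$ followed by $\lambda$. The result follows, since the integral Hurewicz map of $\Sigma^m M(p^s)$ is an isomorphism in degree $m$.
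\end{proof}

\begin{proof}[Proof of Theorem \ref{Moore}]
We treat $P^{n+1}(p^r)$ for $n \geq 2$. Let $m = m_k$ and $N=2^k$, and take $w_1, \dots, w_N$ from Proposition \ref{family}. Since $m_k$ is linear in $k$, it suffices to find $j$, independent of $k$, such that $\dim_{\Zps}(\pi_{m+j}(G)) \geq N$ for all large $k$. If $s=r$, then Lemma \ref{count}, applied to $h$ and the $w_i$, gives this with $j=0$.

Suppose that $s<r$, so that $p^r \neq 2$. Take $j$ and $\alpha$ from Lemma \ref{stem}. Once $m \geq j+2$, we may regard $\alpha$ as an element of order $p^s$ in $\pi_{m+j}(S^m)$. The classes $w_i \circ \alpha \in \pi_{m+j}(G)$ are then killed by $p^s$.

As the $h(w_i)$ are part of a basis, Lemma \ref{detect} provides stable maps $\phi_1, \dots, \phi_N$ with $\phi_l \circ \Sigma^\infty w_i = \delta_{li} \, \epsilon$. Together they induce a homomorphism
$$f : \pi_{m+j}(G) \longrightarrow \pi_j(M(p^s))^{N},$$
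which sends $w_i \circ \alpha$ to the vector with $\epsilon \alpha$ in position $i$ and zeros elsewhere. By Lemma \ref{stem}, the target is killed by $p^s$ and these vectors are linearly independent over $\Zps$. Lemma \ref{count}, with $s$ in place of $r$, gives $\dim_{\Zps}(\pi_{m+j}(G)) \geq N$.
\end{proof}

\section{The suspension case} \label{SuspCase}

Here we show that the hypothesis of Theorem \ref{Susp} implies that of Theorem \ref{Loop}. The proof uses operators which remove the first letter of a word, in the manner of Fox's free derivatives \cite{Fox}.

\begin{proposition} \label{inj}
Let $Y = \Sigma X$ for a connected $CW$-complex $X$. If $\mu : \Sigma P \to Y$ is injective on reduced homology, then $\varphi = (\Omega \mu)_* : H_*(G) \to H_*(\Omega Y)$ is injective.
\end{proposition}

\begin{proof}
For $\xi \in H^{d+1}(Y,*)$, let $D_\xi : \widetilde{H}_*(\Omega Y) \to H_{*-d}(\Omega Y)$ be $\Theta$ followed by the slant product with $\xi$. On chains, this slant product evaluates a cocycle on the first factor of $C_*(Y,*) \otimes C_*(\Omega Y)$. By Lemma \ref{wang}, for $x \in \widetilde{H}_*(\Omega Y)$ and $y \in H_*(\Omega Y)$ we have
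$$D_\xi(xy) = D_\xi(x) \, y, \qquad \textrm{and} \qquad D_\xi(x) = \xi(\sigma x) \cdot 1 \ \textrm{ if } |x|=d.$$

The classes $\sigma u$ and $\sigma v$ form a basis of $\widetilde{H}_*(\Sigma P)$. By hypothesis, then, $\sigma \varphi(u) = \mu_* \sigma u$ and $\sigma \varphi(v) = \mu_* \sigma v$ have order $p^s$. Because $R$ is self-injective, each is sent to $1$ by some homomorphism to $R$, and every such homomorphism is evaluation of a cohomology class. So there are $\xi \in H^n(Y,*)$ and $\xi' \in H^{n+1}(Y,*)$ with
$$D_{\xi} \varphi(u) = 1, \qquad D_{\xi'} \varphi(v) = 1, \qquad D_{\xi'} \varphi(u) = 0,$$
where the last equation holds for degree reasons.

Suppose that $x$ is a nonzero homogeneous element of least degree in the kernel of the algebra map $\varphi$. Its degree is positive, so $x = uy + vy'$ with $y$ and $y'$ of lower degree. Then $0 = D_{\xi'} \varphi(x) = \varphi(y')$, so $y'=0$. Hence $0 = D_\xi \varphi(x) = \varphi(y)$, so $y=0$. Thus $x=0$, a contradiction.
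\end{proof}

\section{Proof of Theorems \ref{Loop} and \ref{Susp}} \label{Proof2}

It remains to push the classes of Proposition \ref{family} forward to $\Omega Y$.

\begin{proof}[Proof of Theorem \ref{Loop}]
The $2^k$ classes $(\Omega \mu)_* w_i \in \pi_{m_k}(\Omega Y)$ are killed by $p^r$. Their Hurewicz images $(\Omega \mu)_* h(w_i)$ are linearly independent over $\Zps$, since $\Omega \mu$ is injective on homology. Lemma \ref{count}, applied to $h$, gives
$$\sum_{t=s}^r \dim_{\Zpt}(\pi_{m_k+1}(Y)) \geq 2^k$$
for every $k \geq 1$. Since $m_k$ is linear in $k$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Susp}]
The space $\Sigma X$ is simply connected, and Proposition \ref{inj} shows that Theorem \ref{Loop} applies to $\mu$.
\end{proof}

\end{document}
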